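\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}

\title[Polyhedral outer billiards]{Polyhedral outer billiards: hyperbolicity and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outer billiards about polygons have zero entropy. We show that in every higher
even dimension the outer billiard about a polytope can be hyperbolic on a set of
positive volume, and give an example in $\R^4$ with fourteen integer vertices.
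In fact every piecewise affine symplectic bijection of a polytope is a return
map for polyhedral tables arbitrarily close to any given convex body.
\end{abstract}
\maketitle

\section{Introduction}

Outer billiards go back to B.H. Neumann \cite{Ne} and J. Moser \cite{Mo}, and
were extended by S. Tabachnikov \cite{Ta1} to convex bodies in a symplectic
vector space of any dimension. In the plane, polygonal tables have received much
attention, and their dynamics, however intricate, is never chaotic. The map is a
piecewise isometry and has zero entropy \cite{GH}, \cite{Bu}, and about a
lattice polygon all orbits are periodic \cite{VS}, \cite{Ko}, \cite{GS}.
Ordinary billiards in polygons also have zero entropy, and this remains true in
convex polyhedra \cite{Be}. Hyperbolic outer billiards do exist. They were found
by Genin \cite{Ge}, and products of his tables give examples in all even
dimensions, but their hyperbolicity is produced by curved arcs. The study of
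polyhedral outer billiards in $\R^4$ was proposed as a research problem in
\cite[\S1.2]{IC}. Work in higher dimensions has concentrated on smooth tables
\cite{Ta2}, \cite{ACT1}, \cite{ACT2}, \cite{BB}, and as far as we know it has
remained open whether the zero entropy theorem extends to polytopes. In this
paper we show that it fails in every dimension $2n\ge4$.

We first exhibit a polytope in $\R^4$ with fourteen integer vertices, and a cube
outside it on which the fourth iterate of the outer billiard map is a product of
two baker's maps (Theorem \ref{example}). We then prove that for every $n\ge2$
any convex body in $\R^{2n}$ can be approximated by rational polytopes having an
ergodic component of positive volume, with positive entropy and with all $2n$
Lyapunov exponents non-zero (Theorem \ref{hyperbolic}). Positive topological
entropy survives an arbitrary small displacement of the vertices, and also the
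passage to any nearby strictly convex body (Theorem \ref{robust}). For Reeb
flows on smoothings of polytopes in $\R^4$, a result of this last kind is due to
Alves and Meiwes \cite{AM}.

The baker's map is only one choice. We prove that every piecewise affine
symplectic bijection of a polytope is, up to scale, a first return map for a
dense set of polyhedral tables (Theorem \ref{universal}). This is universality in
the spirit of Turaev \cite{Tu}, except that the prescribed map is obtained
exactly and not just approximately.

The reason for the difference with the plane is that an open set of points can
reflect in a two-dimensional face. Such a reflection is an involution, but the
product of two of them can be hyperbolic. Edges do the cutting and stacking, and
vertices are neutral, as the corners are in \cite{Ge}. After recalling the
definition of the map, we describe a construction that inserts small faces along
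a periodic orbit so that the return map becomes a prescribed composition. The
next section supplies the periodic orbits, and with them the explicit example.
The last two sections before the conclusion treat hyperbolicity and
universality.

\section{Outer billiards in symplectic space}

Let $V=\R^n\times\R^n$ with the form $\omega((u,v),(u',v'))=u\cdot v'-v\cdot u'$.
We write $P^\omega$ for the symplectic complement of a subspace or a vector $P$.
If $P$ is symplectic, that is if $V=P\oplus P^\omega$, then $\pi_P$ is the
projection to $P$ along $P^\omega$ and
$$s_P=I-2\pi_P$$
is a symplectic involution. The \emph{direction} of a convex set is the linear
subspace parallel to its affine hull. Polytopes are convex. Tables will always
have interior points, but it is useful to define the map without this
assumption.

\begin{definition}
Let $K\subset V$ be compact, convex and non-empty. A point $q\in K$ is a
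\emph{reflection point} of $x\in V$ if
\begin{equation}\label{refl}
\omega(q-x,z-q)\ge0\quad\text{for all } z\in K.
\end{equation}
We call $x$ \emph{regular} if it has exactly one reflection point $q$. The
\emph{outer billiard map} is defined at regular points by $T_K(x)=2q-x$.
\end{definition}

For $x\notin K$, condition (\ref{refl}) says that the hyperplane
$q+(q-x)^\omega$ supports $K$, with $K$ on a prescribed side. If $\partial K$ is
smooth this means that $xq$ is the oriented characteristic line at $q$, which is
the definition in \cite{Ta1}. A point of $K$ is its own reflection point. Note
that the definition is invariant under translations and homotheties.

\begin{lemma}\label{basic}
\hspace{0ex}
\begin{enumerate}
\item[(i)] Every $x$ has a reflection point. Any two reflection points $q,q'$ of
$x$ satisfy $\omega(q-x,q'-q)=0$.
\item[(ii)] If $K$ is a strictly convex body, every $x\notin K$ is regular.
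\item[(iii)] If $K$ is a polytope, all points outside finitely many hyperplanes
are regular, and $T_K$ is piecewise affine. Each piece corresponds to a face with
symplectic direction $P$, and on it $dT_K=-s_P$.
\item[(iv)] If $K_j\to K$ in the Hausdorff metric, $x_j\to x$, and $x$ is
regular for $K$, then any reflection points of $x_j$ in $K_j$ converge to that of
$x$ in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (\ref{refl}) equals $\omega(q-x,z-x)$, which is antisymmetric
in $(q,z)$ and affine in each variable. By the minimax theorem
$\max_q\min_z\omega(q-x,z-x)=0$, so reflection points exist. They form a convex
set, and antisymmetry gives the rest of (i). In particular $q'$ lies in a
supporting hyperplane at $q$ when $x\notin K$, which proves (ii).

Suppose that $q$ is in the relative interior of a face $F$ with direction $P$.
Then $q-x\in P^\omega$, so $x\in F+P^\omega$. This set lies in a hyperplane
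unless $P$ is symplectic. Outside these hyperplanes every reflection point is the
projection of $x$ along $P^\omega$ to one of finitely many faces, and a finite
convex set is a point. When $q$ is such a projection, the conditions $q\in F$ and
(\ref{refl}) are affine inequalities in $x$. This proves (iii). Finally, (iv)
holds because (\ref{refl}) is a closed condition.
\end{proof}

By (iv), the map about a polytope is the limit of the maps about any smooth
strictly convex bodies converging to it. For a polytope $F$ of any dimension put
$$G_F=-T_F .$$
Thus $G_F(y)=y-2p$, where $p\in F$ is the reflection point of $y$, and $G_F$
moves points by a bounded amount. Clearly $G_{AF}=AG_FA^{-1}$ for $A\in\Sp(V)$.

\begin{lemma}\label{letters}
In each of the following cases the points concerned are regular.
\begin{enumerate}
\item[(i)] If $F=\{p\}$, then $G_F(y)=y-2p$.
\item[(ii)] If $F=[p-d,p+d]$ and $\omega(d,y-p)\ne0$, then
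$$G_F(y)=y-2p+2d\,\sgn\omega(d,y-p).$$
\item[(iii)] If $F$ is a triangle in a symplectic plane $P$ and $\pi_Py$ is in
the relative interior of $F$, then $G_F(y)=s_Py$.
\item[(iv)] If $\omega(a,\cdot)$ attains its maximum on $F$ at a single vertex
$p$ and $Y$ is bounded, then $G_F$ is the translation by $-2p$ on $Y+\lambda a$
for all large $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is trivial. In (ii), condition (\ref{refl}) for the point $p+td$ reads
$(t'-t)\,\omega(d,y-p)\ge0$ for all $t'\in[-1,1]$. In (iii), condition
(\ref{refl}) for a point $p$ reads $\omega(p-\pi_Py,z-\pi_Py)\ge0$ for all
$z\in F$, and this holds only for $p=\pi_Py$. In (iv), every other vertex $z$
satisfies $\omega(p-y-\lambda a,z-p)=\lambda\omega(a,p-z)+O(1)>0$, and uniqueness
follows from Lemma \ref{basic}(i).
\end{proof}

\section{Small face construction}

We now show how to make an outer billiard perform several maps $G_F$ in
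succession.

\begin{definition}
A \emph{frame} is a closed polygon $x_0,x_1,\dots,x_N=x_0$ in $V$ with $N$ even,
together with a finite set $S\subset V$, such that the midpoints
$q_i=(x_i+x_{i+1})/2$ and the vectors $\xi_i=(x_{i+1}-x_i)/2$ satisfy
$$\omega(\xi_i,z-q_i)>0\quad\text{for all } z\in S\cup\{q_j: j\ne i\}.$$
\end{definition}

Let $K_*=\conv(S\cup\{q_0,\dots,q_{N-1}\})$. By Lemma \ref{basic}(i), the vertex
$q_i$ is the only reflection point of $x_i$ in $K_*$. So the $x_i$ are distinct,
lie outside $K_*$, and form a periodic orbit.

Take polytopes $F_0,\dots,F_{N-1}$ such that $\omega(\xi_i,\cdot)$ is constant on
$F_i$. We replace each vertex $q_i$ by a small copy of $F_i$, and introduce a
chart near each $x_i$:
\begin{gather*}
F_i^\eps=q_i+(-1)^i\eps F_i,\qquad
K_\eps=\conv(S\cup F_0^\eps\cup\dots\cup F_{N-1}^\eps),\\
\phi_i(y)=x_i+(-1)^i\eps y .
\end{gather*}
Since $N$ is even, $\phi_N=\phi_0$.

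\begin{lemma}\label{insert}
Fix $R>0$ and let $\eps>0$ be small enough. Then each $F_i^\eps$ is a face of
$K_\eps$. If $|y|_\infty\le R$ and $y$ is regular for $F_i$, then $\phi_i(y)$ is
regular for $K_\eps$ and
$$T_{K_\eps}(\phi_i(y))=\phi_{i+1}(G_{F_i}(y)).$$
\end{lemma}
\begin{proof}
By the definition of a frame, for small $\eps$ we have
\begin{equation}\label{strict}
\omega(\xi_i,z-q)>0,\qquad \omega(q-\phi_i(y),z-q)>0
\end{equation}
whenever $|y|_\infty\le R$, $q\in F_i^\eps$, and $z$ lies in $S$ or in
$F_j^\eps$ with $j\ne i$. This is the only smallness we use. The first inequality
shows that $F_i^\eps$ is a face.

Let $x=\phi_i(y)$, and let $q$ and $z$ be the points of $F_i^\eps$ corresponding
to $p,p'\in F_i$. Since $\omega(\xi_i,p'-p)=0$,
\begin{equation}\label{scale}
\omega(q-x,z-q)=\eps^2\omega(p-y,p'-p).
\end{equation}
If $p$ is the reflection point of $y$, then (\ref{strict}) and (\ref{scale}) show
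that $q$ is a reflection point of $x$. By Lemma \ref{basic}(i) and
(\ref{strict}), any other one lies in $F_i^\eps$, and then it equals $q$ by
(\ref{scale}). Finally
$$2q-x=x_{i+1}+(-1)^{i+1}\eps(y-2p).\qedhere$$
\end{proof}

\section{Table construction}

Let $Q=(-4,4)^{2n}$, and let
$$B(u,v)=(2u-4\sgn u,\ v/2-2\sgn u),$$
where $\sgn$ is applied to each coordinate. On $Q$ this is the product of $n$
baker's maps. It is isomorphic to the Bernoulli shift on $2^n$ equally likely
symbols.

We start with $n=2$ and list coordinates in the order $u_1,u_2,v_1,v_2$.

\begin{theorem}\label{example}
Let $K\subset\R^4$ be the convex hull of the fourteen points
\begin{align*}
(300,0,0,600)&+\{(-3,-3,-6,6),\ (9,-3,-6,-18),\ (-3,9,18,6)\},\\
(600,-300,300,1200)&-\{(-5,-5,-5,5),\ (15,-5,-5,-15),\ (-5,15,15,5)\},\\
(600,-600,300,600)&+(0,0,\pm1,\pm1),\\
(300,-300,0,0)&+(\pm2,\pm2,0,0).
\end{align*}
Then $T_K^4=B$ at all points of $Q$ with $u_1u_2\ne0$, and this is the first
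return map of $T_K$ to $Q$.
\end{theorem}
\begin{proof}
Take $S=\emptyset$, $x_0=0$ and
$$\xi_0=(1,0,0,2),\ \ \xi_1=(0,-1,1,0),\ \ \xi_2=(0,0,-1,-2),\ \
\xi_3=(-1,1,0,0).$$
These vectors sum to zero, and the midpoints are
$$q_0=(1,0,0,2),\ \ q_1=(2,-1,1,4),\ \ q_2=(2,-2,1,2),\ \ q_3=(1,-1,0,0).$$
The numbers $\omega(\xi_i,\xi_{i+1})$ are $3,2,1,2$. For $j\ne i$, the number
$\omega(\xi_i,q_j-q_i)$ is $\omega(\xi_i,\xi_{i+1})$, or
$\omega(\xi_{i-1},\xi_i)$, or their sum. So it is at least $1$, and we have a
frame.

Let $J(u_1,u_2)=(-u_2,u_1)$. For $c\ne0$ the plane $\{v=-cJu\}$ is symplectic,
its complement is $\{v=cJu\}$, and its involution is
$(u,v)\mapsto(-Jv/c,\,cJu)$. Let $P_0$ and $P_1$ be these planes for $c=2$ and
$c=1$. Then $\xi_0\in P_0^\omega$, $\xi_1\in P_1^\omega$ and
$$s_{P_1}s_{P_0}(u,v)=(2u,v/2).$$
Let $F_0\subset P_0$ and $F_1\subset P_1$ be the triangles whose vertices are in
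braces in the statement. The $u$-coordinates of $\pi_{P_0}Q$ lie in $(-3,3)^2$,
and those of $\pi_{P_1}s_{P_0}Q$ lie in $(-5,5)^2$. So both sets are inside the
corresponding triangles, and by Lemma \ref{letters}(iii) we have
$G_{F_1}G_{F_0}(u,v)=(2u,v/2)$ on $Q$.

Let $F_2=\{0\}\times[-1,1]^2$ and $F_3=[-2,2]^2\times\{0\}$. They lie in
Lagrangian planes containing $\xi_2$ and $\xi_3$ respectively. For these squares
(\ref{refl}) splits into one condition for each coordinate, and as in Lemma
\ref{letters}(ii),
$$G_{F_2}(u,v)=(u,\,v-2\sgn u),\qquad G_{F_3}(u,v)=(u+4\sgn v,\,v).$$
On $Q$ we have $\sgn(v/2-2\sgn u)=-\sgn u$. Hence
$G_{F_3}G_{F_2}G_{F_1}G_{F_0}=B$.

All intermediate points have norm $|y|_\infty\le8$, and all points of the $F_i$
have norm at most $18$. So the second expression in (\ref{strict}) has the form
$\omega(\xi_i+\eps a,\,q_j-q_i+\eps b)$ with $|a|_\infty\le26$ and
$|b|_\infty\le36$, and the first is the case $a=0$. Since $|\xi_i|_1\le3$ and
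$|q_j-q_i|_1\le6$, both are at least $1-264\eps-3744\eps^2$. This is positive for
$\eps=1/300$. Now $K=300K_\eps$, and Lemma \ref{insert} gives $T_K^4=B$. The
three intermediate images of $Q$ are within distance $8$ of $300x_1$, $300x_2$
and $300x_3$, so they miss $Q$.
\end{proof}

For the general case we need long frames near a given body. Call a sequence of
vectors \emph{ordered} if $\omega(\xi_i,\xi_j)>0$ for all $i<j$.

\begin{lemma}\label{frames}
Let $K_0$ be a convex body and $\delta>0$. There is a rational symplectic plane
$\Pi$ such that for every $m$ there exists a frame of rational points, with
$N>m$, for which
\begin{enumerate}
\item[(i)] $\conv S$ has interior points, and $K_*$ is at Hausdorff distance less
than $\delta$ from $K_0$;
\item[(ii)] $\xi_0,\dots,\xi_{m-1}$ is an ordered sequence in $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\partial K_0$ is smooth with positive curvature. Choose a
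finite set $S$ of rational interior points whose convex hull has interior points
and is within $\delta/2$ of $K_0$. By Weinstein's theorem \cite{We}, every smooth
closed strictly convex hypersurface in $V$ carries a closed characteristic. Let
$\gamma:\R/\Z\to\partial K_0$ be one, traversed once. With the right orientation,
\begin{equation}\label{curve}
\omega(\gamma'(t),\gamma''(t))>0,\qquad \omega(\gamma'(t),z-\gamma(t))>0
\end{equation}
for all $t$, all $z\in S$ and all $z=\gamma(s)$ with $s\ne t$. These conditions
are open in the $C^2$ topology. Indeed, for $s$ near $t$ the second follows from
the first by Taylor's formula, and the remaining cases form a compact set.

Replace $\gamma$ near $t=0$ by its Taylor polynomial of degree two, using a
cutoff at a small scale, and then perturb the coefficients. This change is small
in $C^2$. We obtain a curve, again called $\gamma$, that satisfies
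(\ref{curve}), stays within $\delta/2$ of $K_0$, and equals $p+ta+t^2b$ near
$t=0$ with $p,a,b$ rational. Since $\omega(a,b)>0$, the plane $\Pi$ spanned by
$a$ and $b$ is symplectic.

Put $x_i=\gamma(i/N)$ with $N$ large and even. We claim that
$\omega(\xi_i,x_j-x_i)>0$ for $j\ne i,i+1$. In terms of divided differences,
$$\omega(\gamma(t')-\gamma(t),\gamma(s)-\gamma(t))=
(t'-t)(s-t)(s-t')\,\omega(\gamma[t,t'],\gamma[t,t',s]).$$
The last factor tends uniformly to $\omega(\gamma',\gamma'')/2$ as $t'$ and $s$
approach $t$. So the claim holds when $i/N$ and $j/N$ are within some fixed
distance $r>0$ in $\R/\Z$. For the other pairs it follows from (\ref{curve}),
because $2N\xi_i-\gamma'(i/N)\to0$ uniformly. For the same reason
$\omega(\xi_i,z-q_i)>0$ for $z\in S$. For $j\ne i$ the claim gives
$$2\omega(\xi_i,q_j-q_i)=\omega(\xi_i,x_j-x_i)+\omega(\xi_i,x_{j+1}-x_i)>0.$$
So we have a frame, and it satisfies (i).

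For large $N$ the points $x_0,\dots,x_m$ lie on the parabola. They are rational,
and $2N\xi_i=a+(2i+1)b/N$ for $i<m$, which gives (ii). All the inequalities are
strict, so the other $x_i$ can be moved to rational points.
\end{proof}

\section{Hyperbolicity}

From now on $n\ge2$. By a homothety we mean a map $y\mapsto x_0+\eps y$ with
$\eps>0$.

\begin{theorem}\label{hyperbolic}
Every convex body in $\R^{2n}$, $n\ge2$, is a Hausdorff limit of rational
polytopes $K$ with the following property. There are a homothety $\phi$ and an
integer $N$ such that the cube $\phi(Q)$ is outside $K$, the first return map to
it is $T_K^N$, and
$$T_K^N\circ\phi=\phi\circ B$$
at all points of $Q$ with $u_1\cdots u_n\ne0$. Hence $T_K$ has an ergodic
component of positive volume, on which its entropy is $(n\log2)/N$ and its
Lyapunov exponents are $\pm(\log2)/N$, each with multiplicity $n$.
\end{theorem}

A rational polytope becomes a lattice polytope after scaling, so the periodicity
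theorem for lattice polygons fails as well.

The obstacle to applying Lemma \ref{insert} is that the $i$-th face has to be
parallel to $\xi_i^\omega$, and the $\xi_i$ are not known until the number of
faces has been fixed. We overcome it in three lemmas. Let $\kk$ be $\Q$ or $\R$,
and let $\Pi$ be a rational symplectic plane. In the first two lemmas all
vectors, planes and vertices are defined over $\kk$.

\begin{lemma}\label{linear}
For every $A\in\Sp(2n,\kk)$ there is a number $m$ such that for every ordered
sequence $\xi_1,\dots,\xi_m$ in $\Pi$ we can write $A=s_m\cdots s_1$, where each
$s_i$ is either $I$ or $s_P$ for a symplectic plane $P\subset\xi_i^\omega$.
\end{lemma}
\begin{proof}
Say that such an $A$ \emph{takes $m$ steps}. Consecutive terms of an ordered
sequence form an ordered sequence, so the numbers of steps add under composition.
They can also be increased by inserting $I$.

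Let $W=\Pi^\omega$, which is non-zero since $n\ge2$. For $0\ne e\in W$,
$a\in\Pi$ and $t\in\kk$ define symplectic maps
$$E_a(x)=x+\omega(e,x)a+\omega(a,x)e,\qquad Z_t(x)=x+t\,\omega(e,x)e.$$
We write $E^e_a$ and $Z^e_t$ when $e$ varies. The $Z_t$ form a one-parameter
group commuting with the $E_a$, and a direct computation gives
\begin{equation}\label{heis}
E_aE_b=E_{a+b}Z_{\omega(a,b)}.
\end{equation}
Choose $e^*\in W$ with $\omega(e,e^*)=1$, and let $P_0$ be the plane spanned by
$e$ and $e^*$. The involution $s=s_{P_0}$ reverses $e$ and fixes $\Pi$, so
$sE_as=E_{-a}$. If $a$ is proportional to $\xi\in\Pi$, then the plane
$P=E_{a/2}P_0$ is spanned by $e$ and $e^*+a/2$. It lies in $\xi^\omega$, and
$$s_P=E_{a/2}\,s\,E_{-a/2}=E_as.$$
Since $(E_{a_2}s)(E_{-a_1}s)=E_{a_2}E_{a_1}$, two consecutive steps produce
$E_{a_2}E_{a_1}$ for any multiples $a_1$, $a_2$ of the two corresponding vectors
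$\xi_i$.

\vspace{1ex}
\noindent I) \emph{The maps $Z_t$ with $t>0$.} Put
$\omega_{ij}=\omega(\xi_i,\xi_j)$ and take
$$a_1=\lambda\omega_{23}\xi_1,\quad a_2=-\lambda\omega_{13}\xi_2,\quad
a_3=\lambda\omega_{12}\xi_3,\quad a_4=0.$$
These vectors sum to zero. By (\ref{heis}), four steps produce $Z_{c\lambda^2}$
for any $\lambda\in\kk$, where $c=\omega_{12}\omega_{13}\omega_{23}>0$. So
sixteen steps produce $Z_t$ for any $t=c_1\lambda_1^2+\dots+c_4\lambda_4^2$,
where the $c_i>0$ depend on the sequence. Every positive $t\in\kk$ has this form.
Over $\R$ this is obvious. Over $\Q$ it follows from Meyer's theorem that an
indefinite rational quadratic form in five variables has a non-trivial zero
\cite[Ch.~IV, \S3.2]{Se}, applied to $\sum c_i\lambda_i^2-t\mu^2$. Thus $Z_t$
takes $16$ steps.

\vspace{1ex}
\noindent II) \emph{The maps $Z_{-t}$ with $t>0$.} The product
$Z^e_tZ^{e^*}_{1/t}$ is the identity on $P_0^\omega$ and has trace $1$ on $P_0$,
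so it has order six. Therefore
$$Z^e_{-t}=Z^{e^*}_{1/t}\bigl(Z^e_tZ^{e^*}_{1/t}\bigr)^5.$$
Hence every $Z_t$, $t\in\kk$, takes $176$ steps.

\vspace{1ex}
\noindent III) \emph{The maps $E_a$.} Write $a=a_1+a_2$ with $a_i$ proportional
to $\xi_i$. Two steps produce $E_aZ_t$ for some $t$, and $176$ more remove the
factor $Z_t$.

\vspace{1ex}
The family of all $E^e_a$ and $Z^e_t$ is closed under inversion, so it remains to
show that it generates $\Sp(2n,\kk)$. Let $x=p+w\ne0$ with $p\in\Pi$, $w\in W$.
If $w=0$, applying $E^e_a$ with $\omega(a,p)\ne0$ makes $w$ non-zero. If $w\ne0$,
choose $e\in W$ with $\omega(e,w)=1$; then $E^e_{-p}(x)=w$. So our group moves
every vector into $W$, and therefore contains all symplectic transvections.
These generate $\Sp(2n,\kk)$ \cite[Theorem 3.25]{Ar}.
\end{proof}

\begin{definition}
A \emph{word} is a composition of finitely many maps $G_F$, where each
\emph{letter} $F$ is a point, a segment, or a triangle with symplectic direction.
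A point is \emph{regular} for the word if it is regular at each step. The word is
\emph{rational} if the vertices of its letters are.
\end{definition}

Words are piecewise affine and symplectic, preserve boundedness, and are regular
outside finitely many hyperplanes. By Lemma \ref{letters}(iii), on a bounded set
$s_P$ agrees with $G_F$ for a large triangle $F\subset P$. So by Lemma
\ref{linear} and Lemma \ref{letters}(i), every affine symplectic map agrees on a
given bounded set with a word for which all points of that set are regular.

\begin{lemma}\label{align}
Let $g$ be a word and $X$ a bounded set. There is a number $m$ such that for
every ordered sequence $\xi_0,\dots,\xi_{m-1}$ in $\Pi$ there is a word
$G_{F_{m-1}}\cdots G_{F_0}$, with $\omega(\xi_i,\cdot)$ constant on $F_i$, which
is regular and equal to $g$ at all points of $X$ that are regular for $g$.
\end{lemma}
\begin{proof}
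It is enough to treat $g=G_F$. The direction of $F$ is zero, a line or a
symplectic plane, so some $A\in\Sp(2n,\kk)$ maps it into $\Pi^\omega$. Then
$\omega(\xi,\cdot)$ is constant on $AF$ for every $\xi\in\Pi$, and
$G_F=A^{-1}G_{AF}A$. Expand $A$ and $A^{-1}$ by Lemma \ref{linear}, using the
terms of the sequence before and after the one reserved for $AF$. Replace each
factor $I$ by the letter $\{0\}$, and each factor $s_P$ by a triangle in $P$
large enough for Lemma \ref{letters}(iii) to apply to the current image of $X$.
\end{proof}

\begin{lemma}\label{realize}
Let $g$ be a word, $X$ a bounded set, $K_0$ a convex body and $\delta>0$. There
are a polyhedral table $K$ within $\delta$ of $K_0$, an integer $N$ and a
homothety $\phi$ such that $\phi(X)$ is outside $K$ and, for every $y\in X$
regular for $g$,
$$T_K^N(\phi(y))=\phi(g(y)),\qquad T_K^i(\phi(y))\notin\phi(X)\ \text{ for }
0<i<N.$$
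If $g$ is rational, then $K$ can be taken rational.
\end{lemma}
\begin{proof}
Take $\Pi$ from Lemma \ref{frames}, then $m$ from Lemma \ref{align}, and then a
frame for this $m$. Lemma \ref{align} provides $F_0,\dots,F_{m-1}$, and we put
$F_i=\{0\}$ for $m\le i<N$. Let $R$ bound $X$ and all its intermediate images.
For small rational $\eps$ the sets $\phi_i(\{|y|_\infty\le R\})$, $0\le i<N$, are
disjoint from each other and from $K_\eps$, and $K_\eps$ is within $\delta$ of
$K_0$. Apply Lemma \ref{insert} $N$ times, with $K=K_\eps$ and $\phi=\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
On $Q$ the map $(u,v)\mapsto(2u,v/2)$ agrees with a rational word. Follow it by
the $n$ letters given by the segments $[-1,1]$ on the $v_j$-axes, and then by the
$n$ segments $[-2,2]$ on the $u_j$-axes. As in the proof of Theorem
\ref{example}, the resulting word is regular and equal to $B$ wherever
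$u_1\cdots u_n\ne0$. Apply Lemma \ref{realize} with $X=Q$. On the union of the
$N$ successive images of $\phi(Q)$, the map $T_K$ is a tower of constant height
$N$ over $B$. The remaining assertions follow, since $B$ is Bernoulli with
entropy $n\log2$ and $dB(u,v)=(2u,v/2)$.
\end{proof}

The exact conjugacy with $B$ depends on the positions of the vertices, but part
of the chaos persists under perturbation.

\begin{theorem}\label{robust}
Let $K$ be the table of Theorem \ref{example} or one of those constructed for
Theorem \ref{hyperbolic}. Let $K'$ be either a polytope obtained by a
sufficiently small displacement of the vertices of $K$, or a strictly convex body
sufficiently close to $K$. Then $T_{K'}$ has positive topological entropy on a
compact invariant set of regular points. In particular this holds for an open and
dense set of strictly convex bodies in $\R^{2n}$, in the Hausdorff metric.
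\end{theorem}
\begin{proof}
Let $U\subset Q$ be the compact set given by $1/4\le|u_j|\le7/2$ and
$|v_j|\le7/2$ for all $j$. In Theorem \ref{example} take $\phi=I$ and $N=4$.

In our constructions of $B$, triangles are used only as in Lemma
\ref{letters}(iii). So during the first $N$ steps, each point of $\phi(U)$
reflects either in a vertex or in the relative interior of a triangular face with
symplectic direction, and (\ref{refl}) is strict at all vertices outside that
face. These conditions are open with respect to the point and the vertices, and
they imply regularity. If $K'$ is strictly convex, regularity follows from Lemma
\ref{basic}(ii) instead. In both cases Lemma \ref{basic}(iv) shows that
$g=\phi^{-1}T_{K'}^N\phi$ is defined and continuous on $U$, and that $g=B+r$ with
$|r|_\infty\le1/8$ if $K'$ is close enough to $K$. Write $r=(r^u,r^v)$.

Let $(\sigma_k)_{k\in\Z}$ be a sequence in $\{\pm1\}^n$ such that no coordinate
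takes the same value three times in a row. It is the sequence of signs of $u$
along the $B$-orbit
$$w_k=\Bigl(\sum_{i\ge0}2^{1-i}\sigma_{k+i},\ -\sum_{i\ge1}2^{2-i}\sigma_{k-i}
\Bigr).$$
Along this orbit $1/2\le|u_j|\le3$ and $|v_j|\le3$. If
$d_k=(\alpha_k,\beta_k)\in[-1/4,1/4]^{2n}$, then $w_k+d_k$ lies in $U$ and has
the same signs $\sigma_k$. These points form a $g$-orbit exactly when
$$\alpha_k=\tfrac12\bigl(\alpha_{k+1}-r^u(w_k+d_k)\bigr),\qquad
\beta_{k+1}=\tfrac12\beta_k+r^v(w_k+d_k).$$
The right sides define a continuous self-map of $([-1/4,1/4]^{2n})^{\Z}$ with the
product topology. It has a fixed point by the Schauder--Tychonoff theorem.

Thus the compact set of points whose forward $g$-orbit stays in $U$ factors, by
the signs of $u$, onto a subshift containing the forward halves of all our
sequences. This subshift has positive entropy. The first $N$ images of the
corresponding subset of $\phi(U)$ make up the required set.
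\end{proof}

\section{Universality}

Let $\Delta_1,\dots,\Delta_l$ be disjoint bounded open convex polytopes in $V$,
with union $\Delta$. A \emph{piecewise affine symplectic injection} is an
injective map $f:\Delta\to V$ that agrees on each $\Delta_i$ with an affine
symplectic map $A_i$. It is \emph{rational} if all $\Delta_i$ and $A_i$ are.

\begin{theorem}\label{universal}
Let $f:\Delta\to\R^{2n}$, $n\ge2$, be a piecewise affine symplectic injection.
Every convex body is a Hausdorff limit of polyhedral tables $K$ for which there
are a homothety $\phi$ and an integer $N$ such that $\phi(\Delta)$ is outside $K$
and
$$T_K^N\circ\phi=\phi\circ f$$
on $\Delta$, outside finitely many hyperplanes. The intermediate iterates avoid
$\phi(\Delta)$, so if $f$ maps $\Delta$ to itself modulo null sets, then this is
the first return map. If $f$ is rational, the tables can be taken rational.
\end{theorem}

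Call a map on a bounded set \emph{realizable} if it agrees with a word outside
finitely many hyperplanes. Affine symplectic maps are realizable, and so are
compositions of realizable maps. By Lemma \ref{realize} it is enough to show that
$f$ is realizable. We do this by moving its pieces apart, treating them one at a
time, and putting them back together.

All sets below are finite unions of bounded convex polytopes. In the rational
case all data, and all the choices we make, are rational. We say that a vector
$e\ne0$ \emph{separates} $X$ from $Y$ if
$\sup_X\omega(e,\cdot)\le\inf_Y\omega(e,\cdot)$, and that $X$ and $Y$ are
\emph{separated} if such a vector exists.

\begin{lemma}\label{slide}
If $X$ is separated from $Y$ and from $Y+w$, then the map that fixes $X$ and
translates $Y$ by $w$ is realizable.
\end{lemma}
\begin{proof}
Write $a\to b$ if the map that fixes $X$ and translates $Y+a$ onto $Y+b$ is
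realizable. This relation is transitive. If $e$ separates $X$ from $Y+a$, then
\begin{equation}\label{slip}
a\to a+\lambda e\quad\text{for all }\lambda>0.
\end{equation}
To see this, use Lemma \ref{letters}(ii) with $d=\lambda e/4$ and with $p$ on the
separating hyperplane, and follow it by a translation.

Let $e$ separate $X$ from $Y$, and let $e'$ separate $X$ from $Y+w$. Then $e'$
also separates $X$ from $Y+w-\lambda e'$. By (\ref{slip}), $0\to\lambda e$ and
$w-\lambda e'\to w$. Choose $a_1$ not proportional to $e'$ with
$\omega(a_1,e)>0$, and then $a_2$ with $\omega(a_2,a_1)>0$ and
$\omega(-e',a_2)>0$. Put
$$b_0=\lambda e,\quad b_1=\lambda a_1,\quad b_2=\lambda a_2,\quad
b_3=w-\lambda e'.$$
For $e_j=b_{j+1}-b_j$, the number $\omega(e_j,b_j)=\omega(b_{j+1},b_j)$ is
positive and of order $\lambda^2$ as $\lambda\to\infty$, while
$\omega(e_j,\cdot)=O(\lambda)$ on $X\cup Y$. So for large $\lambda$ the vector
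$e_j$ separates $X$ from $Y+b_j$, and $b_j\to b_{j+1}$ by (\ref{slip}). Hence
$0\to w$.
\end{proof}

\begin{lemma}\label{glue}
Let $g$ be realizable on $X$ and $h$ on $Y$. If $X$ and $Y$ are separated, and so
are $g(X)$ and $h(Y)$, then the map equal to $g$ on $X$ and to $h$ on $Y$ is
realizable.
\end{lemma}
\begin{proof}
Fix words for $g$ and $h$. Choose $a\ne0$ such that $\omega(a,\cdot)$ takes
different values at different vertices of each of their letters. By Lemma
\ref{letters}(iv), for any bounded $Z$ and all large $\lambda$, each of the two
words acts on $Z\pm\lambda a$ as a translation by a vector independent of
$\lambda$. For large $\lambda$ we can therefore perform the moves
\begin{multline*}
(X,\,Y)\mapsto(X,\,Y+\lambda a)\mapsto(g(X),\,Y+\lambda a+b)\\
\mapsto(g(X)-\lambda a-b,\,Y)\mapsto(g(X)-\lambda a+b',\,h(Y))
\mapsto(g(X),\,h(Y)),
\end{multline*}
where $b$ and $b'$ do not depend on $\lambda$. The first and last moves are given
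by Lemma \ref{slide}. The second is the word for $g$, the third is a translation,
and the fourth is the word for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\tau$ be a binary tree whose leaves are labeled by the members of a finite
family $(X_j)$. Say that $\tau$ \emph{splits} the family if at each inner node
the union of the sets on the left branch is separated from the union of those on
the right branch. By Lemma \ref{glue} and induction, if $M_j$ are affine
symplectic maps and the same tree splits both $(X_j)$ and $(M_jX_j)$, then the
map equal to $M_j$ on $X_j$ is realizable.

Let $\mathcal H$ be the arrangement of hyperplanes containing the facets of the
$\Delta_i$, and $\mathcal H'$ the same arrangement for the $f(\Delta_i)$. Let
$(X_j)$ be the family of non-empty sets $C\cap A_i^{-1}(C')$, where
$C\subset\Delta_i$ is a cell of $\mathcal H$ and $C'\subset f(\Delta_i)$ is a
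cell of $\mathcal H'$. These sets cover $\Delta$ outside finitely many
hyperplanes. They are obtained by cutting successively along $\mathcal H$, and
then cutting each cell $C\subset\Delta_i$ along $A_i^{-1}\mathcal H'$. So some
tree $\tau$ splits $(X_j)$. Likewise, cutting along $\mathcal H'$ and then each
$C'\subset f(\Delta_i)$ along $A_i\mathcal H$ gives a tree $\tau'$ that splits
$(f(X_j))$.

Let $\nu_j$ and $\nu'_j$ be the positions of the leaf $j$ in $\tau$ and in
$\tau'$, counted from the left. For large $L$ put
$$Y_j=X_j+L\,(\nu_j,\nu'_j,0,\dots,0).$$
The family $(Y_j)$ is split by $\tau$, using level sets of the first coordinate,
and also by $\tau'$, using level sets of the second. So the map that translates
each $X_j$ to $Y_j$ is realizable, and so is the map that translates each $Y_j$
back and then applies $f$. Their composition is $f$.
\end{proof}

For example, one can take for $f$ any element of $\Sp(2n,\Z)$ acting on the
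torus, regarded as a piecewise affine map of the unit cube. The product of the
baker's maps with $2,3,\dots,n+1$ equal strips gives rational tables with an
ergodic component of positive volume and simple Lyapunov spectrum.

\section{Conclusion}

Zero entropy of polyhedral outer billiards is thus special to the plane. In
higher dimensions, up to scale and time, these systems contain all piecewise
affine symplectic dynamics. The invariant regions we obtain are small, and we
have no information on the rest of the phase space. We do not know whether an
invariant set of positive volume with positive entropy exists for an open set of
polytopes, as Theorem \ref{robust} concerns topological entropy only. The
construction also needs faces of very different sizes, so it does not decide
whether the outer billiard about a simplex or a regular polytope in $\R^4$ is
chaotic.

\begin{thebibliography}{99}

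\bibitem{ACT1} P. Albers, A. Chavez Caliz, S. Tabachnikov, \emph{Outer symplectic
billiards}, arXiv:2409.07990.

\bibitem{ACT2} P. Albers, A. Chavez Caliz, S. Tabachnikov, \emph{Outer symplectic
billiard map at infinity}, J. Mod. Dyn. 22 (2026), 321--343.

\bibitem{AM} M.R.R. Alves, M. Meiwes, \emph{Polytopes and $C^0$-Riemannian
metrics with positive $h_{\rm top}$}, arXiv:2602.08521.

\bibitem{Ar} E. Artin, \emph{Geometric Algebra}, Interscience, 1957.

\bibitem{Be} N. B\'edaride, \emph{Entropy of polyhedral billiard}, Discrete
Contin. Dyn. Syst. 19 (2007), 89--102.

\bibitem{BB} M. Berezovik, M. Bialy, \emph{Outer billiards of symplectically
self-polar convex bodies}, arXiv:2501.12165.

\bibitem{Bu} J. Buzzi, \emph{Piecewise isometries have zero topological entropy},
Ergodic Theory Dynam. Systems 21 (2001), 1371--1377.

\bibitem{Ge} D. Genin, \emph{Hyperbolic outer billiards: a first example},
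Nonlinearity 19 (2006), 1403--1413.

\bibitem{GH} E. Gutkin, N. Haydn, \emph{Topological entropy of polygon exchange
transformations and polygonal billiards}, Ergodic Theory Dynam. Systems 17
(1997), 849--867.

\bibitem{GS} E. Gutkin, N. Sim\'anyi, \emph{Dual polygonal billiards and necklace
dynamics}, Comm. Math. Phys. 143 (1992), 431--449.

\bibitem{Ko} R. Ko{\l}odziej, \emph{The antibilliard outside a polygon}, Bull.
Polish Acad. Sci. Math. 37 (1989), 163--168.

\bibitem{Mo} J. Moser, \emph{Is the solar system stable?}, Math. Intelligencer 1
(1978), 65--71.

\bibitem{Ne} B.H. Neumann, \emph{Sharing ham and eggs}, Iota, Manchester
University, 1959.

\bibitem{Se} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{IC} \emph{Summer@ICERM 2012: Research Projects}, problem list, ICERM,
Brown University, 2012.

\bibitem{Ta1} S. Tabachnikov, \emph{On the dual billiard problem}, Adv. Math. 115
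(1995), 221--249.

\bibitem{Ta2} S. Tabachnikov, \emph{On three-periodic trajectories of
multi-dimensional dual billiards}, Algebr. Geom. Topol. 3 (2003), 993--1004.

\bibitem{Tu} D. Turaev, \emph{Maps close to identity and universal maps in the
Newhouse domain}, Comm. Math. Phys. 335 (2015), 1235--1277.

\bibitem{VS} F. Vivaldi, A. Shaidenko, \emph{Global stability of a class of
discontinuous dual billiards}, Comm. Math. Phys. 110 (1987), 625--640.

\bibitem{We} A. Weinstein, \emph{Periodic orbits for convex Hamiltonian systems},
Ann. of Math. 108 (1978), 507--518.

\end{thebibliography}

\end{document}
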